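\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hp}{\hat\pi}
\newcommand{\xp}{(X,\phi)}

\title{Torsion and profinite homotopy types\\ of Cantor minimal $\Z^d$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d\geq2$. We show that the suspension of a free, minimal and uniquely ergodic action of $\Z^d$ on the Cantor set can have the profinite homotopy type of any continuum of dimension at most $d$. In particular, every second countable profinite group classifies the finite skew product extensions of some such system. Under a hypothesis on the real homotopy type of the continuum, its integral cohomology ring is realized as well. It follows that the torsion subgroups of $H^2,\dots,H^d$ can be prescribed arbitrarily and independently.
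\end{abstract}

\section{Introduction}

Fix $d\geq2$ and let $\xp$ be a minimal action of $\Z^d$ on a Cantor set. Its suspension $\Omega=(X\times\R^d)/\Z^d$ is a continuum (a compact connected metrizable space) of dimension $d$, and
\[ H^*\xp=H^*(\Z^d,C(X,\Z)) \]
is the \v Cech cohomology of $\Omega$. The top group $H^d\xp$ is the group of coinvariants. Integration against an invariant probability measure gives the Ruelle--Sullivan map from $H^*\xp$ to the algebra $\Lambda$ of constant forms on $\R^d$ \cite{KP}. The finite coverings of $\Omega$ are the suspensions of the finite skew product extensions of $\xp$. They are classified by a profinite group $\hp(\Omega)$, the \'etale fundamental group; see \cite{GLS} for the case of tiling spaces. This group and the cohomology of $\Omega$ with finite local coefficients are invariants of the profinite homotopy type of $\Omega$ \cite{AM}. We determine which profinite homotopy types occur, and which torsion can appear in $H^*\xp$.

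For actions of $\Z$ the cohomology is torsion-free, and its range was found by Herman, Putnam and Skau \cite{HPS}. In higher dimensions G\"ahler, Hunton and Kellendonk \cite{GHK} computed torsion for projection tilings. Matui \cite{M} showed that non-degenerate skew product extensions of product $\Z^2$-systems by a finite abelian group $G$ have the torsion $G\wedge G$. Giordano, Putnam and Skau computed the cohomology of odometers \cite{GPS1}, and in \cite{GPS2} they began a programme of constructing $\Z^2$-systems with prescribed $H^1$. Clark and Sadun \cite{CS} found a free minimal $\Z^2$-system with $H^1=\Z^2$, and Liu, Rosenberg and Trevi\~no \cite{LRT} computed cup products for substitution tilings. Without minimality, Paviet Salomon and Vanier \cite{PV} realized all finitely presented groups as projective fundamental groups of $\Z^2$-shifts of finite type.

Our main result, Theorem \ref{main}, says that the dimension is the only restriction. \emph{For every continuum $C$ of dimension at most $d$, there is a free, uniquely ergodic Cantor minimal $\Z^d$-system whose suspension has the profinite homotopy type of $C$.} Thus the mod $p$ cohomology rings of such systems, with their Steenrod operations, are exactly those of continua of dimension at most $d$, and $\hp(\Omega)$ can be any second countable profinite group (Theorem \ref{galois}). If $C$ carries a suitable candidate for the Ruelle--Sullivan map, then that map and the integral cohomology ring of $C$ are realized too. For instance, given countable abelian groups $B_2,\dots,B_d$ such that $B_d$ is not a torsion group, we obtain a system with
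\[ H^1\xp\cong\Z^d,\qquad H^k\xp\cong\Z^{\binom dk}\oplus B_k\quad(2\leq k\leq d) \]
(Theorem \ref{groups}). The profinite statement is a complete classification. The hypothesis of the integral statement is only sufficient, and we do not claim that our systems are subshifts.

The proof runs as follows. We approximate $C$ by a tower of fibrations $K_n$ over nilmanifolds. Suitable maps $\R^d\to K_n$ form a large, non-minimal $\Z^d$-space with the fundamental group of $K_n$ and with its cohomology below degree $d$. The surplus in degree $d$ is detected by modifications of these maps in bounded regions. Performing such modifications on each tile of a tiling removes the surplus and, in the limit, makes the system minimal.

Several tools are borrowed. These are the G\"ahler approximants of a tiling space \cite{Sa}, Voronoi tilings as used in \cite{GMPS}, the cochains underlying differential characters \cite{ChS}, and Schmidt's argument for the triviality of cocycles on full shifts \cite{Sc}. Minimal dynamics on spheres is used as an auxiliary factor, as it is in the work of Deeley, Putnam and Strung \cite{DPS} on minimal homeomorphisms of spaces with prescribed cohomology.

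\section{A tower of fibrations}

A \emph{tower} is an inverse sequence $L=(L_i)$ of connected pointed simplicial sets or spaces. Its cohomology is the direct limit of that of the $L_i$. Coverings, local systems and maps out of $L$ are those defined on some $L_i$. We put $\hp(L)=\varprojlim\widehat{\pi_1(L_i)}$, and write $H^*(K,L;A)$ for the relative cohomology of a map $L\to K$. A map is a \emph{profinite equivalence} if it induces isomorphisms on $\hp$ and on cohomology with all finite local coefficients. This is the criterion of \cite[Theorem 4.3]{AM} for a weak equivalence of profinite completions.

We identify a continuum $C$ of dimension at most $d$ with a tower of finite complexes of dimension at most $d$ which represents its shape. Let $\cA(\cdot)$ denote the algebra of simplexwise smooth real forms; for a tower we take the direct limit. A \emph{character} of $C$ is a morphism $\chi:\cA(C)\to\Lambda$ in the homotopy category of commutative differential graded algebras, where $\Lambda$ has zero differential. It induces a ring homomorphism $\chi:H^*(C;\Z)\to\Lambda$. We call $\chi$ \emph{admissible} if
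\begin{itemize}
\item $\chi$ is injective on $H^1(C;\Z)$, and $\chi(H^1(C;\Z))$ contains $dx_1,\dots,dx_d$;
\item $\chi(H^d(C;\Z))$ is dense in $\Lambda^d=\R$.
\end{itemize}

Let $K$ be a Kan complex, $A$ a local system on $K$ and $c\in Z^{k+1}(K;A)$. All cochains are normalized. The pairs
\[ (\sigma,a),\qquad \sigma\in K_q,\quad a\in C^k(\Delta^q;\sigma^*A),\quad\delta a=\sigma^*c \]
form a fibration $K[c]\to K$ whose fibre is an Eilenberg--MacLane complex of degree $k$. Suppose that $f:L\to K$ is a map and that $x\in H^{k+1}(K,L;A)$ is represented by $(c,b)$, where $\delta b=f^*c$. Then $b$ defines a lift $L\to K[c]$, and $x$ vanishes in $H^{k+1}(K[c],L;A)$. We refer to this as \emph{killing} $x$. The following fibrations are called \emph{elementary}.
\begin{itemize}
\item \emph{Finite} ones: $K[c]$ with $A$ finite and $k\geq2$, and minimal fibrations with fibre $BG$ for a finite group $G$. For the latter we put $k=1$.
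\item \emph{Integral} ones: $K[c]$ with $A=\Z$ constant and $2\leq k\leq d$, where we require $c=0$ if $k=d$.
\end{itemize}

A \emph{nil-tower} is a sequence $N=(N_m)_{m\geq0}$ in which $N_0=\T^d$ and each $N_{m+1}\to N_m$ is a principal circle bundle or a connected finite cyclic covering. Each $N_m$ is a compact nilmanifold. We write $\g_m$ for its Lie algebra and $\Sing N_m$ for its smooth singular complex. A \emph{standard tower} over $N$ starts with $K_0=\Sing N_0$ and consists of fibrations $K_n\to\Sing N_{m(n)}$ with $m(n)\to\infty$. Each $K_{n+1}\to K_n$ is either elementary or a \emph{base change}, that is, the pull-back of $\Sing N_{m+1}\to\Sing N_m$. Thus every $K_n$ is obtained from $\Sing N_{m(n)}$ by finitely many elementary fibrations.

\begin{lem}\label{nil}
Let $L$ be a continuum and let $L\to\T^d$ be injective on $H^1(\,\cdot\,;\Z)$. This map lifts to a nil-tower $N$ such that $H^p(N,L;\Z)=0$ for $p\leq2$ and $\hp(L)\to\hp(N)$ is onto.
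\end{lem}
\begin{proof}
Suppose that $H^1(N_m,L;\Z)=0$ and take $x\in H^2(N_m,L;\Z)$. If $x$ has infinite order, kill it by a circle bundle $N_{m+1}$. The generator of $H^2(N_m,N_{m+1};\Z)=\Z$ is sent to $\pm x$, so the sequence of the triple gives $H^1(N_{m+1},L;\Z)=0$.

If $x$ has order $q$, it is the Bockstein of an element of $H^1(N_m,L;\Z_q)\subset H^1(N_m;\Z_q)$. This element defines a connected cyclic covering $N_{m+1}$ to which $L$ lifts, and there $x$ vanishes. Finite coverings of nilmanifolds preserve rational cohomology, so again $H^1(N_{m+1},L;\Z)=0$.

All the groups are countable, so we can arrange that every class is eventually killed. It follows that $H^1(N;\Z_p)\to H^1(L;\Z_p)$ is injective for all primes $p$. A proper closed subgroup of the pronilpotent group $\hp(N)$ lies in an open normal subgroup of prime index. This gives the last assertion.
\end{proof}

\begin{lem}\label{standard}
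Let $L$ be a continuum, $N$ a nil-tower and $L\to N$ a map which is onto on $\hp$. It lifts to a profinite equivalence from $L$ to a standard tower $K$ such that $H^d(K;\Z)\to H^d(L;\Z)$ is onto. If $H^p(N,L;\Q)=0$ for $p\leq2$, then moreover $H^p(K;\Z)\cong H^p(L;\Z)$ for all $p\leq d$.
\end{lem}
\begin{proof}
Write $K_n^\infty$ for the tower of all base changes of $K_n$. We keep $\hp(L)\to\hp(K_n^\infty)$ surjective. Simply connected fibres do not affect this condition. Suppose that we lift $L$ to a fibration $K'\to K_n$ with fibre $BG$. The kernel of $\hp(K'^\infty)\to\hp(K_n^\infty)$ is the image of $G$. Hence the image of $\hp(L)$ in $\hp(K'^\infty)$ is open, and $G$ acts transitively on its cosets. After finitely many base changes it defines a finite covering of $K'$ to which $L$ lifts. The fibre of this covering over the base-changed $K_n$ is a connected covering of $BG$. We replace $K'$ by a minimal fibration equivalent to it, and surjectivity is restored.

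With this correction understood, we interleave base changes with the following steps.
\begin{enumerate}
\item Given a homomorphism from $\hp(L)$ to a finite group $G$, lift $L$ to $K_n\times BG$.
\item Given a finite local system $A$ on $K_n$ and $x\in H^{k+1}(K_n,L;A)$ with $k\geq1$, kill $x$.
\item Let $x\in H^{k+1}(K_n,L;\Z)$, where $2\leq k\leq d$ and $x$ comes from $H^d(L;\Z)$ if $k=d$. If $x$ has infinite order in $H^{k+1}(K_n^\infty,L;\Z)$, kill it, taking $c=0$ if $k=d$.
\end{enumerate}
Each stage gives countably many tasks, so we can arrange that each is performed, for the pulled-back data, at some later stage.

By (1) the map $\hp(L)\to\hp(K)$ is bijective, and then by (2) the map $L\to K$ is a profinite equivalence. In particular the groups $H^p(K,L;\Z)$ are rational vector spaces. By (3) they vanish for $3\leq p\leq d$, and $H^d(L;\Z)\to H^{d+1}(K,L;\Z)$ is zero.

It remains to see that no step changes $H^p(K_n^\infty,L;\Q)$ for $p\leq2$. Finite fibrations preserve rational cohomology. For an integral fibration, the first non-zero group $H^p(K_n^\infty,K_{n+1}^\infty;\Q)$ is $\Q$ in degree $k+1\geq3$, and it injects into $H^{k+1}(K_n^\infty,L;\Q)$. The sequence of the triple completes the proof.
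\end{proof}

A standard tower has compatible quasi-isomorphisms $\psi:M_n\to\cA(K_n)$ from Sullivan algebras $M_n\supset\bigwedge\g_{m(n)}^*$, defined as follows. On $\bigwedge\g_m^*$ we use the invariant forms \cite{N}. A finite fibration leaves $M_n$ unchanged. A base change replaces it by $M_n\otimes_{\bigwedge\g_m^*}\bigwedge\g_{m+1}^*$. For an integral fibration $K_n[c]$, choose a closed $\gamma\in M_n$ and a real cochain $b$ with $\int\psi(\gamma)=c+\delta b$, taking $\gamma=0$ and $b=0$ if $k=d$. Adjoin a generator $u$ with $du=\gamma$. The tautological cochain $a$ satisfies $\delta a=c$, so we can choose $\psi(u)$ with
\begin{equation}\label{gen}
d\psi(u)=\psi(\gamma),\qquad\textstyle\int\psi(u)-(a+b)\ \text{ a coboundary}.
\end{equation}
The extended map is a quasi-isomorphism by the Hirsch lemma; see \cite{FHT}. Put $M=\bigcup M_n$. The following collects what is needed later.

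\begin{thm}\label{tower}
Let $C$ be a continuum of dimension at most $d$. There exist a standard tower $K$ over a nil-tower $N$ and a morphism $\chi:M\to\Lambda$ with the following properties.
\begin{enumerate}
\item There is a profinite equivalence $C\to K$.
\item $H^d(K;A)\to H^d(K;A/V)$ is onto whenever $A$ is $\Z$ or a finite local system and $V$ is a subsystem.
\item $\chi(dx_i)=dx_i$, $\chi$ is injective on $H^1(N;\Z)$, and $\chi(H^d(K;\Z))$ is dense in $\R$.
\end{enumerate}
If an admissible character of $C$ is given, we may further arrange that it induces $\chi$ and that $H^p(K;\Z)\cong H^p(C;\Z)$ for $p\leq d$.
\end{thm}
\begin{proof}
Given an admissible character, put $L=C$. Map it to $\T^d$ by the classes which are sent to $dx_1,\dots,dx_d$, and apply the two lemmas.

In general, let $N$ be a nil-tower of coverings of $\T^d$ whose limit is the solenoid $\Sigma$ dual to $\Q^d$. Put $L=C\vee\Sigma$, with the character $\cA(L)\to\cA(\Sigma)\simeq\Lambda$. The solenoid has trivial $\hp$ and trivial reduced cohomology with finite coefficients. Hence $C\to L$ is a profinite equivalence, and Lemma \ref{standard} applies to the collapse $L\to\Sigma$.

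In both cases the composite $M\to\cA(L)\to\Lambda$ is represented by an actual morphism, because $M$ is a Sullivan algebra. Now (1) and (3) are clear. Since $\dim L\leq d$, assertion (2) holds for $L$, and Lemma \ref{standard} transfers it to $K$.
\end{proof}

\section{Spaces of configurations}

Fix $K$, $N$ and $\chi$ as in Theorem \ref{tower}. The restriction of $\chi$ to $\bigwedge\g_m^*$ is dual to a Lie homomorphism $\R^d\to\g_m$. These homomorphisms give compatible actions of $\R^d$ on the $N_m$ which lift the translations of $\T^d$. So $N_m$ is the suspension of a $\Z^d$-action on the fibre $N_m^0$ over $0\in\T^d$.

\begin{lem}\label{base}
There is a $\Z^d$-action on a closed $(d+1)$-connected manifold $S$ such that $Z_m=N_m^0\times S$ is free, minimal and uniquely ergodic for every $m$.
\end{lem}
\begin{proof}
By Theorem \ref{tower}(3), $\R^d$ has dense orbits in the maximal torus quotient of $N_m$. By Green's theorem \cite{AGH}, the Haar measure of $N_m$ is therefore ergodic, and so is that of $N_m^0$.

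Fathi and Herman \cite{FH} proved that a closed connected manifold with a free smooth action of $\T^2$ carries a minimal, uniquely ergodic flow. Take such a flow $(g_s)$ on a product $S$ of two spheres of large odd dimension. Let $v\in\Z^d$ act by $g_{t\cdot v}$, where $t\in\R^d$ has rationally independent coordinates. This action is free. It is minimal and uniquely ergodic, since $t\cdot\Z^d$ is dense in $\R$. Its eigenvalues are the $\lambda t$ modulo $\Z^d$, where $\lambda$ runs over the countably many eigenvalues of the flow.

We can thus choose $t$ so that $S$ shares no non-trivial eigenvalue with any $N_m^0$. The product measure on $Z_m$ is then ergodic. A compact group extension of a uniquely ergodic system is uniquely ergodic if the Haar lift of the measure is ergodic \cite{F}. By induction, $Z_m$ is uniquely ergodic. The measure has full support, so $Z_m$ is minimal.
\end{proof}

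Give $\R^d$ its standard $\Z^d$-invariant ordered triangulation. A \emph{box} $Q$ is a product of compact intervals with integer endpoints, and $Q^r=Q+[-r,r]^d$. We consider $\Z^d$-spaces $Y$ over $Z_m$ which are inverse limits of second countable manifolds $Y(Q)$, called the \emph{windows} of $Y$. The action is written $y+v$. The first example is $Z_m$ itself, with all windows equal to $Z_m$.

A function on $Y$ is \emph{local} if it is a continuous function of some window. A map between two such spaces is local if its composite with each window projection is local. A \emph{field} on $Y$ is a cochain, form or map on $\R^d$ which depends equivariantly on $y\in Y$, and whose restriction to each simplex is local. Smooth objects carry the $C^\infty$ topology on each simplex. For a simplicial set $K'$, the notation $F:Y\to K'$ means a field of simplicial maps $F(y):\R^d\to K'$ which is locally constant in $y$ on each simplex.

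We use three kinds of \emph{extension} $Y'\to Y$.
\begin{itemize}
\item \emph{Labelling.} Let $(U_i)_{i\in I}$ be a countable open cover of a window of $Y$. Then $Y'$ consists of the pairs $(y,\ell)$ with $\ell:\Z^d\to I$ and $y+v\in U_{\ell(v)}$ for all $v$.
\item \emph{Finite extension.} Let $F:Y\to K'$, and let $K''\to K'$ be a finite elementary fibration. Then $Y'$ consists of the pairs formed by a point $y$ and a simplicial lift of $F(y)$. The lift defines $F':Y'\to K''$.
\item \emph{Integral extension.} Let $F:Y\to K'$, and let $K''=K'[c]$ be an integral elementary fibration. Let $\theta$ be a field of real $k$-cochains with $\delta\theta=F^*c$, independent of $y$ if $k=d$. Let $J$ be a bounded open interval of length greater than $1$. Then $Y'$ consists of the pairs $(y,w)$, where $w$ is a $(k-1)$-cochain with values in $J$ and
\[ a=\theta(y)-\delta w \]
is integral. We put $F'=(F,a):Y'\to K''$.
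\end{itemize}
In each case a point of $Y'(Q)$ consists of a point of $Y(Q^r)$, for a fixed large $r$, together with new coordinates on $Q$ which satisfy the conditions on $Q$. Boxes and $\R^d$ are contractible, so the new coordinates exist and extend from $Q$ to $\R^d$. For an integral extension one solves $\delta w=\theta$ in $\R/\Z$ and lifts the values to $J$. Consequently $Y'\to Y'(Q)$ is onto, and $Y'(Q)\to Y(Q^r)$ is onto and open.

A \emph{model} $(Y,F)$ over $K_n$ is constructed as follows, where $m=m(n)$. We start with a space $Y_0$ obtained from $Z_m$ by finitely many labellings, a map $F_0:Y_0\to\Sing N_m$, and a field $H$ of smooth homotopies from $F_0(y)$ to the orbit map $\R^d\to N_m$ of the point under $y$. We then make one extension for each elementary fibration between $\Sing N_m$ and $K_n$, in order. Finitely many further labellings may be inserted anywhere.

\begin{lem}\label{shrink}
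Every model $Y$ contains a model $Y^-$ such that each $Y^-(Q)$ is relatively compact in $Y(Q)$. It can be chosen to contain finitely many given points of windows of $Y$.
\end{lem}
\begin{proof}
Go through the extensions in order. For a labelling, cover the compact closure of the relevant smaller window by finitely many open sets $U_i^-$ with compact closure in $U_i$. For an integral extension, shorten $J$ slightly at both ends. A finite extension has finite fibres on each window and needs no change. All these choices can be made to retain the given points.
\end{proof}

We call $Y^-$ a \emph{shrinking} of $Y$. Local real functions on $Y$ are bounded on $Y^-$.

A \emph{bubble} in a box $Q$ is a pair $(y,y')$ in $Y$ over one point of $Z_m$, such that all coordinates outside $Q$ agree and $F(y)$ is homotopic to $F(y')$ by a compactly supported homotopy. Such a homotopy is a \emph{filling}, considered up to deformation. It can be supported within a bounded distance of $Q$. The homotopy condition says that the $d$-sphere formed by $F(y)$ and $F(y')$ on a large box is null-homotopic. On $Y_0$ it is automatic, because $N_m$ is aspherical. Bubbles can be reversed and composed.

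\begin{lem}\label{surgery}
For a model $(Y,F)$ there is $r$ such that the following hold, the first three for every box $Q$.
\begin{enumerate}
\item Let $Y$ be an extension of $\bar Y$ and let $y$ lie over $\bar y$. Every filled bubble $(\bar y,\bar y')$ in $Q$ lifts to a filled bubble $(y,y')$ in $Q^r$.
\item Let $(y,y')$ be a bubble in $Q$. There are a neighbourhood $O$ of $y$ and a continuous map $s:O\to Y$ such that $s(y)=y'$ and each $(x,s(x))$ is a bubble in $Q^r$. The set $O$ and the altered coordinates depend only on $Y(Q^r)$.
\item If $y$ and $y'$ lie over the same point of $Z_m$, there is a bubble $(y,y'')$ in $Q^r$ with $y''=y'$ in $Y(Q)$.
\item For every non-empty open $O\subset Y$ there is a box $Q_0$ such that every $y$ has a bubble $(y,y')$ in $Q_0$ with $y'+v\in O$ for some $v\in Q_0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For a labelling, choose new labels near $Q$. For a finite extension, lift the filling. For an integral extension with $k=d$, the fibration is a product and we keep $w$. If $k<d$, then $\theta(\bar y')-\theta(\bar y)$ is an $\R/\Z$-valued $k$-cocycle on a slightly larger box which vanishes on the boundary. It is therefore the coboundary of a cochain vanishing on the boundary. Add that cochain to $w$ and lift the altered values to $J$. The filling lifts, since the fibration is injective on $\pi_d$ and bijective on $\pi_{d+1}$.

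We prove (2) and (3) by induction on the number of extensions. Bars denote images in the preceding space.

(2) Let $\bar s$ be the map obtained for $(\bar y,\bar y')$. For a labelling or a finite extension, use the new coordinates of $y'$ near $Q$ and those of $x$ elsewhere. They satisfy the conditions when $x$ is close to $y$. For an integral extension, the real cochain
\[ \theta(\bar s\bar x)-\theta(\bar x)-\theta(\bar y')+\theta(\bar y) \]
is closed for $x$ close to $y$. It is supported near $Q$, and it is zero if $k=d$. So it equals $\delta\ep(x)$, where $\ep(x)$ is supported near $Q$, is continuous in $x$, and vanishes at $y$. Use the cochain $w(x)+w(y')-w(y)+\ep(x)$, whose values lie in $J$ for $x$ close to $y$. In all cases $F(x)=F(y)$ and $F(sx)=F(y')$ near $Q$, so $(x,sx)$ is a bubble.

(3) By induction and (1), we may assume that $\bar y=\bar y'$ on a sufficiently large neighbourhood of $Q$. Labels on $Q$ can then simply be replaced. For a finite extension, the two lifts over $Q$ are fibrewise homotopic, because the fibre is connected. We extend this homotopy so that it is stationary outside $Q^1$. For an integral extension, $w(y')-w(y)$ is an $\R/\Z$-valued cocycle on $Q$ of degree $k-1\geq1$. Write it as $\delta\beta$, extend $\beta$ by zero, add $\delta\beta$ to $w(y)$, and lift the values to $J$ so that they agree with $w(y')$ on $Q$. If $k<d$, this gives a bubble by injectivity on $\pi_d$. If $k=d$, it gives a bubble because the change in $a$ has total sum zero.

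(4) We may assume that $O$ is defined by a window. Its image in $Z_m$ is open, so every orbit in $Z_m$ meets that image within a bounded distance. Now apply (3).
\end{proof}

A model is \emph{flat} if there is a field of morphisms $\Theta(y):M_n\to\cA(\R^d\times[0,1])$ which restricts to $F(y)^*\psi$ at $t=0$ and to $\chi$ at $t=1$, and which equals $H(y)^*$ on $\bigwedge\g_m^*$. In a flat model, every integral cocycle $\xi$ on $K_n$ satisfies
\begin{equation}\label{mean}
F^*\xi=\chi(\xi)+\delta\zeta
\end{equation}
for a field $\zeta$ of real cochains. Here the constant form $\chi(\xi)$ is regarded as a cochain by integration. Labellings and shrinkings preserve flatness. The space $Z_0=S$, with $F(y)$ equal to the projection $\R^d\to\T^d$, is a flat model over $K_0$.

\begin{lem}\label{flat}
For a flat model $(Y,F)$ over $K_n$, there is a flat model $(Y',F')$ over $K_{n+1}$ with a local equivariant map $Y'\to Y$ under which $F'$ lifts $F$. Bubbles of $Y$ lift to $Y'$, with any prescribed lift of the first member.
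\end{lem}
\begin{proof}
For a finite fibration, take the finite extension.

For an integral fibration, let $u,\gamma,b$ be as in \eqref{gen}. Integration along $[0,1]$ gives a field $\tilde\eta$ with $d\tilde\eta=\Theta(\gamma)$ which equals $\chi(u)$ at $t=1$. Let $\eta$ be its value at $t=0$, and put $\theta=\int\eta-F^*b$. Then $\delta\theta=F^*c$, and $\theta=\int\chi(u)$ if $k=d$. Form the integral extension. On it
\[ \textstyle F'^*(a+b)=\int\eta-\delta w. \]
Hence $F'^*\psi(u)-\eta$ is closed, and its integral is the coboundary of a field. The simplicial de Rham theorem is given by natural operators on each simplex \cite{D}, so $F'^*\psi(u)-\eta=d\zeta$ for a field $\zeta$ of forms. Put $\Theta(u)=\tilde\eta+d((1-t)\zeta)$.

For a base change, pull $Y_0$ back to $Z_{m+1}$. Using a connection, lift $H$ to homotopies $\tilde H$ which end at the orbit maps of $N_{m+1}$. They start at lifts $\tilde F(y)$ of $F_0(y)$. For a covering, $\tilde F$ is locally constant, and we take $F_0'=\tilde F$ and $H'=\tilde H$.

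For a circle bundle, label by open sets $U_i\ni y_i$ so small that, on the simplices containing the origin, $F_0$ is constant on $U_i$ and $\tilde F$ stays within a tenth of a turn of $\tilde F(y_i)$. On a simplex with vertices $v_j$, the corresponding translates of $\tilde F(y_{\ell(v_j)})$ are nearby lifts of the same map. Let $F_0'(y)$ be their average in the circle fibres, weighted by the barycentric coordinates. It depends only on the labels. We have $F_0'=\tilde F+\ep$ for a field $\ep$ of small real functions, and we put $H'=\tilde H+(1-t)\ep$.

In either case we pull back the remaining extensions of $Y$. This gives a model over $K_{n+1}$, and $\Theta$ and $H'^*$ together make it flat. Bubbles lift after choosing finitely many labels anew, since $K_{n+1}\to K_n$ is injective on $\pi_d$. For extensions the lifting is Lemma \ref{surgery}(1).
\end{proof}

\section{Cohomology of the models}

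A \emph{diagram} $D$ assigns a simplicial set $D(Q)$ to each box. It has restriction maps which are onto on vertices, and compatible translations. A model is a diagram by way of the singular complexes of its windows. Put
\[ B_RD=\Bigl(\coprod_e e\times|D(e^R)|\,/\sim\Bigr)\Big/\Z^d, \]
where $e$ runs over the cubes of all dimensions of the unit grid and faces are glued by restriction. The cohomology and the coverings of $D$ are those of the sequence $(B_RD)_R$. They are unaffected by natural weak equivalences and by replacing $D(Q)$ with $D(Q^r)$. A map $F:Y\to K'$ induces compatible maps $B_RY\to|K'|$ by evaluation.

For a local system $A$, put $C^*(D;A)=\varinjlim_QC^*(D(Q);A)$. The group $\Z^d$ acts on it by translation and parallel transport along $\R^d$. The limit of the cellular cochain complexes of the $B_RD$ is the Koszul complex of this action, so
\begin{equation}\label{hyper}
H^*(D;A)=H^*(\Z^d,C^*(D;A)).
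\end{equation}
In particular, a locally constant local section $f$ of $A$ on a model $Y$ defines a class $[f]\in H^d(Y;A)$.

A vertex $x$ of $\varprojlim D(Q)$ gives maps $\R^d\to B_RD$. If, for each $R$, the maps given by $x$ and $x'$ agree outside a box, they form a $d$-sphere in $B_RD$. We call such spheres \emph{special}. The value of $[f]$ on this sphere is
\begin{equation}\label{value}
\sum_{v\in\Z^d}\bigl(f(x'+v)-f(x+v)\bigr).
\end{equation}
Here the stalks are identified by transport along $\R^d$, and those for $x$ and $x'$ are identified near infinity. This is unambiguous because $d\geq2$.

We call a map $D'\to D$ to a diagram or a simplicial set \emph{good} if the following hold for all local systems $A$ on $D$.
\begin{itemize}
\item[(G1)] Every covering of $D'$, finite or not, comes from $D$.
\item[(G2)] $H^p(D,D';A)=0$ for $p\leq d$.
\item[(G3)] An element of $H^{d+1}(D,D';A)$ is zero if it vanishes on every disc in $D$ bounding a special sphere of $D'$.
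\end{itemize}
For a model $F:Y\to K_n$, the discs in (G3) are the filled bubbles.

We call $D'\to D$ a \emph{product map} if the simplices of $D'(Q)$ over a simplex $\sigma$ of $D(Q)$ form a product $\prod_\tau I_\tau(\sigma)$ of non-empty sets of labels, indexed by the simplices $\tau$ of $Q$. We require that $I_\tau(\sigma)$ depend only on the restriction of $\sigma$ to the smallest box containing $\tau$, and that restrictions, translations and simplicial operators act factorwise.

\begin{lem}\label{product}
A product map is good. If it is bijective on vertices, then $H^{d+1}(D,D';A)=0$.
\end{lem}
\begin{proof}
Choose a default label in each $I_\tau(\sigma)$, compatibly with translations and restrictions. By inclusion and exclusion, each $q$-cochain of $D'$ (unnormalized in this proof) is uniquely a finite sum $\sum_Ef_E$ over finite sets $E$ of simplices of $\R^d$. Here $f_E$ depends only on $\sigma$ and the labels on $E$, and it vanishes if one of these labels is the default. The terms with $E=\emptyset$ form $C^q(D;A)$.

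The group $\Z^d$ permutes the non-empty sets $E$ freely. So $W^q=C^q(D';A)/C^q(D;A)$ is an induced module, and $H^p(\Z^d,W^q)=0$ for $p\neq d$. By \eqref{hyper} this proves (G2), and it shows that $H^{d+1}(D,D';A)$ embeds in the coinvariants of $W^0$. The last assertion of the lemma follows.

Represent a non-zero coinvariant by $f=\sum f_E$, where no two of the sets $E$ are translates of each other. Take $E$ of least cardinality with $f_E\neq0$. Choose $x'$ with $f_E(x')\neq0$ and default labels outside $E$. Let $x$ have the same image in $D$ and default labels everywhere. The special sphere of $(x,x')$ is folded flat in $D$, so it bounds a disc there. The value \eqref{value} on that disc is $f_E(x')\neq0$. This proves (G3).

Finally let a covering of $B_RD'$ be given. For a vertex $x$, let $\mathcal E(x)$ be the set of sections of its pull-back to $\R^d$. If $x$ and $x'$ differ in one label, the two pull-backs coincide outside a box of bounded size. The complement of the box is connected, so $\mathcal E(x)$ and $\mathcal E(x')$ are canonically identified. These identifications can be read off at any distant point, so they are transitive and commute with translations. When the label is far from the origin, they respect evaluation at the origin.

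Changing the labels near the origin one at a time, we thus identify the fibres at the origin for all $x$ over a given vertex of $D$. The identifications involve only a window of fixed size, and they commute with transport along $\R^d$. Changing the labels of an edge of $D'$ one at a time shows in the same way that they commute with transport along edges. Since $D'\to D$ is onto in every degree, the covering descends to $D$.
\end{proof}

\begin{lem}\label{good}
For every model, $F:Y\to K_n$ is good.
\end{lem}
\begin{proof}
The suspension of $Z_m$ is a bundle over $N_m$ with fibre $S$. So it is good over $N_m$, with no relative cohomology in degree $d+1$.

A labelling $Y'\to Y$ is a product map onto the diagram of those singular simplices which lie in some $U_i$ at each site of $Q$. These are the simplices subordinate to an open cover, so this diagram is weakly equivalent to $Y$. If $Y\to K'$ is good, then $Y'\to K'$ satisfies (G1) and (G2), and
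\[ 0\to H^{d+1}(K',Y;A)\to H^{d+1}(K',Y';A)\to H^{d+1}(Y,Y';A) \]
is exact. A class in the middle which vanishes on filled bubbles comes from the left, by Lemma \ref{product}. It is then zero, because filled bubbles lift. Thus labellings preserve goodness. In view of the homotopy $H$, the map $F_0$ is good.

Now let $Y\to K'$ be good, and let $Y'\to K''$ be the extension for an elementary fibration. Let $P(Q)$ be the simplicial set of pairs consisting of a singular $q$-simplex of $Y(Q^r)$ and a lift $Q\times\Delta^q\to K''$ of the map $F|_Q$, which is constant on that simplex. Evaluation gives a weak equivalence $B_RP\to B_RY\times_{|K'|}|K''|$. We consider $Y'\to P\to K''$.

\emph{The map $Y'\to P$ is good.} Suppose first that $k\geq2$. We use cochains with the coefficients defining the fibration. For $0\leq i\leq k$, define $P_i(Q)$ by replacing the lifts with the elements
\[ a\in\bigoplus_{j\geq i}C^j(Q)\otimes C^{k-j}(\Delta^q;\Z),\qquad\delta a=F^*c\otimes1. \]
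The cross product is a natural weak equivalence $P_0\to P$. The simplicial group $\Gamma_i=C^i(Q)\otimes C^{k-1-i}(\Delta^\bullet;\Z)$ is contractible. Consider
\[ P_{i+1}\times\Gamma_i\to P_i,\qquad(a,g)\mapsto a+\delta g. \]
To give a preimage of $a'$ is to give, for each $i$-simplex $\tau$ of $Q$, a primitive of the $(k-i)$-cocycle $a'(\tau)$ on $\Delta^q$. So this is a product map, and for $i\leq k-2$ it is bijective on vertices. By Lemma \ref{product}, it suffices to show that $Y'\to P_{k-1}$ is good.

Fibrewise over $Y$, the diagram $P_{k-1}$ is the Borel construction $P_k\times_\Gamma E\Gamma$, where $\Gamma=C^{k-1}(Q)$ acts on the discrete set of lifts by coboundaries. If $k=1$, then $P$ itself has this form, with $\Gamma$ the product of the fundamental groups of the fibres over the vertices of $Q$. For a finite extension, $Y'$ is the discrete set of lifts over $Y$, and $Y'\times E\Gamma\to Y'\times_\Gamma E\Gamma$ is a product map. This settles the finite case.

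For an integral extension, let $\tilde Y(Q)\supset Y'(Q)$ be defined by allowing all real values for $w$. The map $(y,w)\mapsto(y,a)$ is a $\Gamma$-equivariant affine bundle, so $\tilde Y\times_\Gamma E\Gamma\to P_{k-1}$ is a weak equivalence. The map $Y'\times E\Gamma\to\tilde Y\times_\Gamma E\Gamma$ is a product map onto its image. That image consists of the simplices on which each coordinate of $w$ stays in an integer translate of $J$, so it is weakly equivalent to the whole. This settles the integral case.

\emph{The map $P\to K''$.} The relative Serre spectral sequence and (G2) for $Y$ give (G2) for $P$. They also give
\[ H^{d+1}(K'',P;A)=H^{d+1}(K',Y;A_0), \]
where $A_0$ is the local system of sections of $A$ along the fibres.

Next we check (G1). By (G1) and (G2) for $Y$, the maps $\pi_1(B_RY)\to\pi_1(K')$ are onto, and for $R'$ large the kernel at level $R'$ dies in $\pi_1(B_RY)$. Let $\tilde B$ be the pull-back to $B_{R'}Y$ of the universal covering of $K'$. By (G2), with coefficients coinduced from $\Q/\Z$, the map $H_2(\tilde B)\to\pi_2(K')$ is onto. Since $\tilde B$ lifts to the universal covering of $B_RY$, this map factors through $\pi_2(B_RY)$. Hence $\pi_2(B_RY)\to\pi_2(K')$ is onto. The homotopy sequences now give
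\[ \pi_1(B_RP)=\pi_1(B_RY)\times_{\pi_1(K')}\pi_1(K''), \]
and (G1) for $P$ follows.

Thus $Y'\to K''$ satisfies (G1) and (G2). A class in $H^{d+1}(K'',Y';A)$ which vanishes on filled bubbles has zero image in $H^{d+1}(P,Y';A)$. So it comes from $H^{d+1}(K',Y;A_0)$, and it is zero by Lemma \ref{surgery}(1) and (G3) for $Y$.
\end{proof}

\begin{lem}\label{represent}
After finitely many labellings, a given class in $H^d(Y;A)$ has the form $[h]$ for a locally constant local section $h$.
\end{lem}
\begin{proof}
Label by a cover of $Y(Q)$ by contractible open sets. The map from a large window of the new space to $Y(Q)$ is null-homotopic on each component. Repeat this for all windows of all the spaces so obtained. The limit of the complexes $C^*$ then has cohomology only in degree zero, and \eqref{hyper} applies.
\end{proof}

\section{Cantor minimal systems with prescribed invariants}

We now state the main theorem. A map from $\Omega$ to a tower means a family of maps to its terms, compatible up to homotopy.

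\begin{thm}\label{main}
Let $d\geq2$ and let $C$ be a continuum of dimension at most $d$.
\begin{enumerate}
\item There are a free, minimal, uniquely ergodic action $\phi$ of $\Z^d$ on a Cantor set $X$, with suspension $\Omega$, a tower $K$, and profinite equivalences
\[ C\longrightarrow K\longleftarrow\Omega. \]
\item If $\chi$ is an admissible character of $C$, these maps can be chosen to induce isomorphisms on integral cohomology in degrees at most $d$. The resulting ring isomorphism $H^*(C;\Z)\cong H^*\xp$ carries $\chi$ to the Ruelle--Sullivan map.
\end{enumerate}
\end{thm}

Take $K$ from Theorem \ref{tower}. A \emph{refinement} of a flat model $(Y,F)$ over $K_n$ consists of a flat model $(Y',F')$ over some $K_{n'}$ with $n'\geq n$, a local equivariant map $\Phi:Y'\to Y$, and a locally constant field of homotopies between $F\Phi$ and the projection of $F'$. Labellings, shrinkings and the maps of Lemma \ref{flat} are refinements, and refinements can be composed. The space $X$ will be an inverse limit of refinements. Two more lemmas are needed.

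An \emph{$l$-tile} is the Voronoi cell $T\subset\Z^d$ of the point $0$ in a maximal $l$-separated subset of $\Z^d$, ties being broken lexicographically. There are finitely many $l$-tiles. Up to boundary points, each is the set of lattice points of a convex body which contains a ball of radius $l/2$. So the proportion of points of $T$ within a fixed distance of the complement tends to zero uniformly as $l\to\infty$.

Below, $r$ exceeds the constant of Lemma \ref{surgery} for $Y$ and the ranges of the finitely many local objects on $Y$ under discussion. A \emph{$T$-modification} is the result of finitely many successive bubbles, in boxes at distance more than $3r$ from the complement of $T$.

\begin{lem}\label{patch}
Let $\pi:Y'\to Y$ be a refinement. For each $l$-tile $T$, let $P_T\subset Y'\times Y$ be an open set which depends only on a window of $Y'$, the point of $Z_m$, and the coordinates of $Y$ within distance $r$ of $T$. Suppose that, for all $T$ and $y\in Y'$, some $T$-modification $y_T$ of $\pi(y)$ satisfies $(y,y_T)\in P_T$.

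Then there are a space $Y''$ obtained from $Y'$ by labellings, a refinement $\Phi:Y''\to Y$, and a locally constant field of tilings of $\Z^d$ by translates of $l$-tiles, such that $(y+v,\Phi(y)+v)\in P_T$ for each tile $T+v$ of $y$.
\end{lem}
\begin{proof}
The base system of $Y'$ is free and compact. So it has a finite cover by open sets which are disjoint from their translates by $v$ for $0<|v|\leq l$. Label by this cover. Go through the labels in order, and select each site with the current label which is not within distance $l$ of a site already selected. This produces a locally constant field of maximal $l$-separated sets, and hence of tilings.

Composing the maps of Lemma \ref{surgery}(2), we extend $y\mapsto y_T$ to a continuous choice of $T$-modifications near any given $y$. On a small neighbourhood the condition $P_T$ persists, and the values of $F$ near $T$ are constant both before and after the modification. These neighbourhoods can be chosen to serve all $T$, and they are defined by one fixed window. Label by a countable subcover.

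On a tile $T+v$, modify $\pi(y)$ by the rule attached to the label at $v$. The modifications in different tiles are too far apart to interact, so together they define $\Phi(y)\in Y$. For each tile and label, fix a homotopy between the old and new values of $F$ which is stationary near the boundary of the tile. These homotopies make $\Phi$ a refinement.
\end{proof}

Lemma \ref{surgery}(4) and Lemma \ref{patch} show in particular that, for each non-empty open $O\subset Y$, there is a refinement such that every orbit in its image meets $O$.

\begin{lem}\label{absorb}
Let $(Y,F)$ be a flat model over $K_n$, and let $A$ be $\Z$ or a finite local system on $K_n$. For every locally constant local section $f$ of $A$, there is a refinement on which $[f]$ comes from $H^d(K;A)$.
\end{lem}
\begin{proof}
We first show that the values of $[f]$ on bubbles form a subsystem $V$ of $A$. For $A=\Z$, let $V$ be the set of all these values. It is a group: bubbles can be reversed, and by Lemma \ref{surgery}(2) and (4), copies of any two bubbles can be performed in distant parts of one configuration.

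For finite $A$, let $V(y)$ be the set of values on the bubbles $(y,y')$. For such a bubble, $V(y')$ is a translate of $V(y)$. Take $y_1$ with $|V(y_1)|$ maximal. By Lemma \ref{surgery}(2), all points near $y_1$ attain that many values by bubbles in a fixed box. By Lemma \ref{surgery}(4), the same holds for every $y\in Y$, with a larger box $Q_1$. Hence $|V(y)|$ is constant, and all of $V(y)$ is attained by bubbles in $Q_1$.

By equivariance, $V(y)$ is also attained in any translate of $Q_1$. Using two distant translates, we see that $V(y)$ is closed under addition, and so is a subgroup. By Lemma \ref{surgery}(2) it is locally constant on a fixed window, and it is invariant under transport along $\R^d$. It is therefore a subsystem $V$ of $A$ on some $B_RY$. It descends to $K_n$, because $\pi_1(B_RY)\to\pi_1(K_n)$ is onto.

In both cases, the image of $[f]$ in $H^d(Y;A/V)$ vanishes on all bubbles. By (G3) it comes from $H^d(K_n;A/V)$. By Theorem \ref{tower}(2) and Lemmas \ref{flat} and \ref{represent}, we may pass to a refinement on which
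\[ [f]=F^*\xi+[h], \]
where $\xi\in H^d(K;A)$ and $h$ is a locally constant local section of $V$. We again call this refinement $Y$. Bubbles lift to it, and $h$ has the same values on bubbles as $f$. It remains to treat $h$. Write $h_T(y)=\sum_{v\in T}h(y+v)$. Notice that a section whose sum over every tile of a locally constant field of tilings is zero has class zero.

If $A$ is finite and $l$ is large, a bubble in $Q_1$ changes any $y$ to a point with $h_T=0$. Lemma \ref{patch} then gives a refinement on which $[h]=0$.

Let $A=\Z$. We may assume that $V\neq0$, and we identify $V$ with $\Z$. Thus some bubble has value $1$. By Lemma \ref{shrink}, retaining large windows of both members of this bubble, we may also assume that $h$ is bounded. Let $O$ be a neighbourhood on which Lemma \ref{surgery}(2) provides bubbles of value $1$. A visit of a configuration to $O$ will be called a \emph{switch}. Switches which are far apart can be used independently, and each raises the sum of $h$ by $1$.

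For a cube $B\subset\Z^d$ and $z\in Z_m$, let $\mu^+(z)$ and $\mu^-(z)$ be the maximum and the minimum of $h_B$ over $z$. The windows map openly to $Z_m$, so $\mu^+$ is lower semicontinuous and $\mu^-$ is upper semicontinuous. By Lemma \ref{surgery}(4), switches can be installed with a fixed positive density. Hence there is $\kappa>0$ such that $\mu^+-\mu^-\geq\kappa|B|$ for all large $B$. Let $B'=B^{3r}$, and put
\[ m^\pm=\frac1{|B'|}\int_{Z_m}\mu^\pm,\qquad\ep=\|h\|_\infty\frac{|B'\setminus B|}{|B'|}. \]
Fix $B$ so large that the interval $(m^-+\ep,\ m^+-\ep)$ is non-empty.

By Theorem \ref{tower}(3), there is an integral $d$-cocycle $\xi'$ on some $K_{n'}$ with $\alpha=\chi(\xi')$ in this interval. Use Lemma \ref{flat} to get $\pi:Y'\to Y$ over $K_{n'}$, and let $g$ be the value of $F'^*\xi'$ on the unit cube. After shrinking $Y'$, the field $\zeta$ in \eqref{mean} is bounded. Therefore
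\[ g_T(y)=(\alpha+o(1))|T| \]
uniformly in $y\in Y'$ and in the $l$-tile $T$, as $l\to\infty$.

We claim that, for large $l$, every $\pi(y)$ has a $T$-modification with $h_T=g_T(y)$. Put $c_0=2\|h\|_\infty|B'|$. First install $c_0$ independent switches in a region of bounded size around the origin, and leave that region alone for the moment. Let $z$ be the point under $\pi(y)$. By unique ergodicity and semicontinuity,
\[ \sum_{v\in T}\mu^+(z+v)\geq(m^+-o(1))\,|B'|\,|T| \]
uniformly in $z$. Hence, in one of the $|B'|$ cubical grids made of translates of $B'$, the sum of $\mu^+(z+v)$ over the cubes $B'+v$ which lie well inside $T$ and away from the switches is at least $(m^+-o(1))|T|$.

By Lemma \ref{surgery}(3), we can insert a maximizing pattern in these cubes one after another. Each insertion changes $h_T$ by at most $c_0$, and at the end
\[ h_T\geq(m^+-\ep-o(1))|T|>g_T(y). \]
In the same way, inserting minimizing patterns ends with $h_T<g_T(y)$. Perform the minimizing procedure first and the maximizing one second. At some moment $0\leq g_T(y)-h_T\leq c_0$. Stop there, and remove the difference with the switches. This proves the claim.

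Lemma \ref{patch} now gives a refinement on which $[h]=[g]=F'^*\xi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Starting from the flat model $S$ over $K_0$, we construct a sequence of refinements $Y_1\leftarrow Y_2\leftarrow\cdots$. We apply each of Lemmas \ref{shrink} and \ref{flat} infinitely often. For each $t$ and each box $Q$, we fix a metric on $Y_t(Q)$ and carry out the following tasks at later stages, after pulling the data back.
\begin{itemize}
\item[(a)] For each $j\geq1$, label by a cover of $Y_t(Q)$ by contractible open sets of diameter less than $1/j$.
\item[(b)] For each component of $Y_t(Q)$ whose preimage is still non-empty, arrange that every orbit meets that preimage.
\item[(c)] Apply Lemma \ref{absorb} to each locally constant section on $Y_t(Q)$ which is supported on finitely many components. The coefficients run over $\Z$ and the finite local systems on the term of $K$ under $Y_t$.
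\end{itemize}
There are only countably many tasks. Let $X=\varprojlim Y_t$, with the shift action $\phi$.

Because of the shrinkings, $X$ is non-empty, compact and metrizable. By (a), the preimages of the components of the windows form a basis of clopen sets. By (b) the action is minimal. It is free since it maps to $S$. Thus $X$ is a Cantor set.

By compactness, the images of later stages in $\pi_0(Y_t(Q))$ are eventually equal to the image of $X$, which is finite. By (a), the maps from sufficiently late windows to $Y_t(Q)$ are null-homotopic on each component. Hence the limit of the complexes $C^*(Y_t;A)$ is quasi-isomorphic to the module of continuous sections of $A$ on $X$, and \eqref{hyper} gives
\[ H^*(\Omega;A)=\varinjlim_tH^*(Y_t;A). \]
For the same reasons, a finite covering of $\Omega$, being given by a continuous cocycle on $X$, comes from some $Y_t$.

The fields $F$ define a map $\Omega\to K$. By Lemma \ref{good}, every finite covering of $\Omega$ comes from $K$, and $H^p(K;A)\to H^p(\Omega;A)$ is bijective for $p<d$ and injective for $p=d$. The case $p=0$ shows that connected finite coverings remain connected, so $\hp(\Omega)\cong\hp(K)$.

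Let $A$ be $\Z$ or finite. Every class in $H^d(\Omega;A)$ is represented by a section as in (c), so the map is onto in degree $d$ as well. For finite $A$ and $p>d$, both $H^p(\Omega;A)$ and $H^p(K;A)=H^p(C;A)$ vanish. Therefore $\Omega\to K$ is a profinite equivalence and an isomorphism on integral cohomology in degrees at most $d$.

Finally, \eqref{mean} shows that the Ruelle--Sullivan map of any invariant probability measure equals $\chi$. In degree $d$ this determines the integral of every element of $C(X,\Z)$, so there is only one such measure. Both assertions now follow from Theorem \ref{tower}.
\end{proof}

\section{Examples}

As in \cite{M}, call a continuous cocycle with values in a finite group non-degenerate if its skew product is minimal.

\begin{thm}\label{galois}
Let $d\geq2$. For every second countable profinite group $\Gamma$, there is a free, uniquely ergodic Cantor minimal $\Z^d$-system with $\hp(\Omega)\cong\Gamma$. For each finite group $G$, the cohomology classes of its $G$-valued cocycles correspond to the conjugacy classes of continuous homomorphisms $\Gamma\to G$. The non-degenerate cocycles correspond to the surjections.
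\end{thm}
\begin{proof}
Write $\Gamma=\varprojlim\Gamma_i$ with $\Gamma_i$ finite. Take finite presentation complexes for the $\Gamma_i$ and maps inducing the bonding homomorphisms. Apply Theorem \ref{main}(1) to their inverse limit. Cohomology classes of $G$-valued cocycles are the isomorphism classes of principal $G$-bundles on $\Omega$. A skew product by $G$ is a finite disjoint union of minimal sets, so it is minimal exactly when its suspension is connected.
\end{proof}

For example, take $d=2$ and let $\Gamma$ be finite. The extension $\Omega'$ which belongs to a subgroup $\Delta\subset\Gamma$ has $H^1(\Omega';\Q/\Z)=\Hom(\Delta,\Q/\Z)$. This group is finite, so the Bockstein sequence identifies it with the torsion of the coinvariants of the extension. For $\Gamma=A_5$ we obtain a system with torsion-free coinvariants which has a twelve-to-one minimal extension with torsion $\Z_5$.

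We turn to integral cohomology, and identify $\Lambda^1$ with $\R^d$.

\begin{thm}\label{groups}
Let $d\geq2$, let $G$ be a countable group with $\Z^d\subset G\subset\R^d$, and let $B_2,\dots,B_d$ be countable abelian groups. There is a free, uniquely ergodic Cantor minimal $\Z^d$-system with
\[ H^1\xp\cong G,\qquad H^k\xp\cong\textstyle\bigwedge^kG\oplus B_k\quad(2\leq k\leq d) \]
if and only if $G$ is not discrete or $B_d$ is not a torsion group. In particular, any $d-1$ countable abelian torsion groups occur together as the torsion subgroups of $H^2\xp,\dots,H^d\xp$.
\end{thm}
\begin{proof}
A Cantor minimal system has clopen sets of arbitrarily small positive measure. So its coinvariants are not cyclic modulo torsion, which proves necessity.

Conversely, write $G$ as an increasing union of finitely generated groups. Take the $d$-skeleta of their dual tori for the standard cell structures, with cellular approximations of the dual maps. The inverse limit $C_1$ has $H^k(C_1;\Z)=\bigwedge^kG$ for $k\leq d$.

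For $2\leq k\leq d$, choose a resolution $0\to R\to F\to B_k\to0$ by free abelian groups with countable bases. Take increasing finite subsets of the two bases, such that each chosen relation involves only chosen generators. Form a complex with a $(k-1)$-sphere for each chosen relation and a $k$-cell for each chosen generator, whose coboundary is given by $R\to F$. Collapsing the new cells defines an inverse sequence. Its limit $C_k$ has reduced cohomology $B_k$, concentrated in degree $k$. The continuum $C=C_1\vee C_2\vee\dots\vee C_d$ has the required groups.

Choose closed forms representing bases of $H^1(C_1;\R)$ and $H^d(C_d;\R)$. Forms of degree greater than $d$ vanish, so these choices define a quasi-isomorphism of algebras from $H^*(C_1\vee C_d;\R)$ to $\cA(C_1\vee C_d)$. By restriction to $C_1\vee C_d$, the inclusion $G\subset\Lambda^1$ and any homomorphism $\beta:B_d\to\R$ therefore define a character of $C$.

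The image of $H^d(C;\Z)$ under this character contains $1$, the coordinates of all elements of $G$, and $\beta(B_d)$. It is dense if $G$ is not discrete. Otherwise $B_d$ is not a torsion group, and we choose $\beta$ with an irrational value. The character is then admissible, and Theorem \ref{main}(2) applies.
\end{proof}

Products can be prescribed in the same way. Let $C'$ be any continuum of dimension at most $d$ which retracts onto $\T^d$ and has $H^1(C';\Z)=\Z^d$. Restriction to $\T^d\vee S^d$ gives an admissible character of $C'\vee S^d$. Hence the ring $H^*(C'\vee S^d;\Z)$ is the cohomology ring of a free, uniquely ergodic Cantor minimal $\Z^d$-system.

\end{document}
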